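\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\myIm}{Im}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cN{{\mathcal N}}
\newcommand\eps{\varepsilon}
\newcommand\rmd{\mathrm{d}}
\newcommand\rme{\mathrm{e}}

\begin{document}

\title[Singularly scaled Schr\"odinger operators]
{A short proof of norm resolvent convergence for singularly scaled
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a real-valued function such that $(1+|x|)V(x)$ is integrable on the
line. Golovaty and Hryniv proved that the operators
\[
    S_\eps:=-\frac{\rmd^2}{\rmd x^2}+\frac1{\eps^2}\,V\Bigl(\frac x\eps\Bigr)
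\]
have a norm resolvent limit as $\eps\to0$, whose form depends on whether $S_1$
has a zero-energy resonance. We give a short, self-contained proof of their
theorem under the same hypothesis. It uses only solutions at zero energy,
integration by parts, and Gronwall's inequality.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intr}

The purpose of this note is to find by elementary means the limit, as
$\eps\to0+$, of the Schr\"odinger operators
\begin{equation}\label{eq:Seps}
    S_\eps:=-\frac{\rmd^2}{\rmd x^2}+V_\eps(x),\qquad
    V_\eps(x):=\frac1{\eps^2}\,V\Bigl(\frac x\eps\Bigr),
\end{equation}
in $L_2(\bR)$. The potential $V$ is any real-valued function of the
Faddeev--Marchenko class, that is,
\begin{equation}\label{eq:FM}
    \int_\bR(1+|t|)\,|V(t)|\,\rmd t<\infty .
\end{equation}

Much of the interest in this limit comes from the fact that $V_\eps$ tends to
the distribution $\delta'$ when $\int V\,\rmd x=0$ and $\int xV\,\rmd x=-1$.
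\v{S}eba~\cite{Seba} studied the family~\eqref{eq:Seps} for this reason and
obtained the limit in which a Dirichlet condition separates the two half-lines.
Exactly solvable models~\cite{Christiansen} and eigenvalue
asymptotics~\cite{GM} later showed that exceptional potentials behave
differently.

The same family arises in the theory of thin quantum waveguides. In that
context Albeverio, Cacciapuoti, and Finco~\cite{ACF} proved norm resolvent
convergence, in both the generic and exceptional cases, for exponentially
decaying $V$ of non-zero mean; see also~\cite{CE}. Golovaty and Hryniv treated
compactly supported $V$ of arbitrary mean in~\cite{GH10}, and the whole
class~\eqref{eq:FM} in~\cite{GH13}. Extensions that include a $\delta$-like term
or replace the line by a star graph are given, for compactly supported $V$,
in~\cite{G12,EM,G22}.

To state the result, call $V$ \emph{resonant} if the equation
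\begin{equation}\label{eq:zero}
    u''=Vu
\end{equation}
has a non-trivial solution $u$ bounded on $\bR$ (a \emph{half-bound state}). In
that case
\begin{equation}\label{eq:theta}
    \theta:=\frac{u(+\infty)}{u(-\infty)}
\end{equation}
is a non-zero real number independent of the choice of $u$; this is verified in
Section~\ref{sec:zero}. Let $S_-\oplus S_+$ and $S(\theta)$ be the operators
$y\mapsto-y''$ on the functions in $W_2^2(\bR\setminus\{0\})$ that satisfy,
respectively,
\begin{equation}\label{eq:Dir}
    y(0-)=y(0+)=0
\end{equation}
and
\begin{equation}\label{eq:interface}
    y(0+)=\theta y(0-),\qquad \theta y'(0+)=y'(0-).
\end{equation}
Both are self-adjoint, since they are two-dimensional symmetric extensions of
$-\rmd^2/\rmd x^2$ on $\{g\in W_2^2(\bR)\mid g(0)=g'(0)=0\}$, which has
deficiency indices $(2,2)$.

\begin{thm}[Golovaty and Hryniv~\cite{GH13}]\label{thm:main}
Let $V$ be a real-valued function satisfying~\eqref{eq:FM}. Put
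$S_0:=S(\theta)$, with $\theta$ given by~\eqref{eq:theta}, if $V$ is resonant,
and $S_0:=S_-\oplus S_+$ otherwise. Then, for every
$\lambda\in\bC\setminus\bR$,
\[
    \bigl\|(S_\eps-\lambda)^{-1}-(S_0-\lambda)^{-1}\bigr\|\to0
    \qquad\text{as }\eps\to0 .
\]
\end{thm}

The only earlier proof in this generality that we know of is the one
in~\cite{GH13}. There $V_\eps$ is truncated at a scale adapted to the decay of
$V$, and approximate solutions of the truncated problem are built from the Jost
solutions at small non-zero energy. In the resonant case this relies on Klaus's
theorem~\cite{Klaus} on the low-energy behaviour of their Wronskian. The tails
of the potential are then restored by means of the scattering coefficients and
Green function of the truncated operator and a weighted Hardy inequality.

The proof below needs none of these steps. Its main point is that the quantity
\begin{equation}\label{eq:M}
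    M:=\int_\bR|t|\,|V(t)|\,\rmd t=\int_\bR|x|\,|V_\eps(x)|\,\rmd x
\end{equation}
does not depend on $\eps$. Gronwall's inequality therefore bounds $\sup|y|$ by
the graph norm of $y\in\dom S_\eps$, uniformly in $\eps$ and whether or not $V$
is resonant. This lets us estimate $(S_\eps y,z)-(y,S_0z)$ directly for all
$z\in\dom S_0$ that vanish at the origin together with their derivative. Only
two dimensions of $\dom S_0$ remain, and they are approximated by rescaled
solutions of~\eqref{eq:zero}.

Several ingredients are borrowed. Lemma~\ref{lem:zero} is classical (see,
e.g., \cite[Ch.~XI, \S9]{Hartman}), and we include its proof for completeness.
The rescaled solutions $u(x/\eps)$ and $\eps v(x/\eps)$ in Lemma~\ref{lem:J}
are those used for compactly supported $V$ in~\cite{GH10}; see also~\cite{GM}.
Comparing resolvents through a sesquilinear expression bounded in graph norms
is a standard device; cf.~\cite{AP}. The simplification comes from combining
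these with the uniform bound of Lemma~\ref{lem:sup}.

Section~\ref{sec:zero} deals with the solutions of~\eqref{eq:zero} and is the
only place where the resonant and non-resonant cases are distinguished.
Section~\ref{sec:prox} contains the uniform bound and the proof of the theorem,
followed by a remark on the rate of convergence.

\smallskip\noindent\emph{Notations.}
We write $(\cdot\,,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L_2(\bR)$, and $\|y\|_S:=\|y\|+\|Sy\|$ for the graph norm of an operator $S$.
The letter $c$ denotes positive constants independent of $\eps\in(0,1]$. As
usual for an integrable potential, $S_\eps$ is the self-adjoint operator given
by the form sum~\cite[Ch.~VI]{Kato}. Its domain consists of those
$y\in W_2^1(\bR)$ for which the distribution $-y''+V_\eps y$ lies in
$L_2(\bR)$, and
\begin{equation}\label{eq:form}
    (S_\eps y,h)=\int_\bR\bigl(y'\,\overline{h'}+V_\eps\,y\,\overline h\bigr)\,\rmd x,
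    \qquad y\in\dom S_\eps,\quad h\in W_2^1(\bR).
\end{equation}

\section{Asymptotics of zero-energy solutions}\label{sec:zero}

\subsection{Behaviour at infinity}

We first recall that solutions of~\eqref{eq:zero} have limiting slopes.

\begin{lem}\label{lem:zero}
For every solution $u$ of~\eqref{eq:zero} the limit $u'(+\infty)$ exists and is
finite. If it is zero, then $u$ has a finite limit and $xu'(x)\to0$ as
$x\to+\infty$. The same statements hold at $-\infty$.
\end{lem}

\begin{proof}
By reflection it is enough to consider $+\infty$. Choose $a\ge1$ with
$\int_a^\infty t|V(t)|\,\rmd t<1$ and put
\[
    (Ku)(x):=\int_a^\infty\min\{x,t\}\,V(t)u(t)\,\rmd t,\qquad x\ge a .
\]
For $j=0,1$ we have $\min\{x,t\}\,t^j\le x^jt$. Hence $K$ is a contraction in
the Banach space of continuous functions on $[a,\infty)$ with finite norm
$\sup x^{-j}|u(x)|$, and this space contains a solution $u_j\ne0$ of
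$u_j+Ku_j=x^j$. Differentiation gives
\[
    u_j'(x)=j-\int_x^\infty V(t)u_j(t)\,\rmd t ,
\]
so that $u_j$ solves~\eqref{eq:zero} on $[a,\infty)$ and $u_j'(+\infty)=j$.
Moreover,
\[
    |xu_0'(x)|\le\sup|u_0|\int_x^\infty t|V(t)|\,\rmd t\to0,
    \qquad x\to+\infty,
\]
and $u_0=1-Ku_0$ has a finite limit by dominated convergence. Since $u_0$ and
$u_1$ are linearly independent, every solution has the form $u=b_0u_0+b_1u_1$
on $[a,\infty)$. Then $u'(+\infty)=b_1$, and the lemma follows.
\end{proof}

Thus every solution $v$ of~\eqref{eq:zero} has a bounded derivative, and
$v(x)/x\to v'(\pm\infty)$ as $x\to\pm\infty$. It is bounded on $\bR$ if and
only if $v'(-\infty)=v'(+\infty)=0$.

Suppose that $V$ is resonant. Since $V$ is real, there are a real half-bound
state $u$ and a real solution $v$ with $uv'-u'v=1$. The product
$u'v=(xu')(v/x)$ tends to zero at $\pm\infty$, whence
\begin{equation}\label{eq:wronsk}
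    u(\pm\infty)\,v'(\pm\infty)=1 .
\end{equation}
In particular, $u(\pm\infty)\ne0$ and $v$ is unbounded. Every half-bound state
is therefore a multiple of $u$, and~\eqref{eq:theta} defines a non-zero real
number.

\subsection{Rescaled solutions}

Let $\cP$ be the two-dimensional space of functions that are affine on each
open half-line and satisfy the conditions at the origin defining $S_0$, namely
\eqref{eq:Dir} or~\eqref{eq:interface}. Fix $\chi\in C_0^\infty(-2,2)$ equal to
$1$ on $[-1,1]$, and set
\[
    \cN:=\{\chi p\mid p\in\cP\}\subset\dom S_0 .
\]

\begin{lem}\label{lem:J}
There are linear maps $J_\eps\colon\cN\to\dom S_\eps$ and numbers
$\alpha_\eps$, tending to zero as $\eps\to0$, such that
\[
    \|J_\eps w-w\|+\|S_\eps J_\eps w-S_0w\|\le\alpha_\eps\|w\|,\qquad w\in\cN .
\]
\end{lem}

\begin{proof}
Consider the following two kinds of pairs $p_\eps$, $p$, where $v$ is any
solution of~\eqref{eq:zero} and $u$ is a bounded one:
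\begin{align}
    p_\eps(x)&=\eps v(x/\eps), & p(x)&=v'(\pm\infty)\,x
        &&\text{for }\pm x>0;\label{eq:pv}\\
    p_\eps(x)&=u(x/\eps), & p(x)&=u(\pm\infty)
        &&\text{for }\pm x>0.\label{eq:pu}
\end{align}
In both cases $p_\eps''=V_\eps p_\eps$, so that $\chi p_\eps\in\dom S_\eps$.
Put $r_\eps:=p_\eps-p$. By Lemma~\ref{lem:zero}, the functions $r_\eps(x)$ and
$xr_\eps'(x)$ are bounded uniformly for $0<|x|\le2$ and $\eps\le1$, and they
tend to zero pointwise as $\eps\to0$. Hence they tend to zero in $L_2(-2,2)$.
If $p\in\cP$, then
\[
    \chi p_\eps-\chi p=\chi r_\eps,\qquad
    S_\eps(\chi p_\eps)-S_0(\chi p)=-\chi''r_\eps-2\chi'r_\eps' ,
\]
and both right-hand sides tend to zero in $L_2(\bR)$ because
$|\chi'(x)|\le c|x|$.

It therefore suffices to find a basis of $\cP$ among the functions $p$
in~\eqref{eq:pv} and~\eqref{eq:pu}. We then set $J_\eps(\chi p):=\chi p_\eps$
on this basis and extend by linearity; the convergence is uniform on the unit
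ball of $\cN$ since $\dim\cN=2$.

In the non-resonant case, the linear map
$v\mapsto\bigl(v'(-\infty),v'(+\infty)\bigr)$ is injective on the
two-dimensional space of solutions of~\eqref{eq:zero}. Thus it is onto $\bC^2$,
and~\eqref{eq:pv} gives all of $\cP$.

In the resonant case, take $u$ and $v$ as in~\eqref{eq:wronsk}. The
corresponding functions $p$ equal $u(\pm\infty)$ and $x/u(\pm\infty)$ for
$\pm x>0$. They are linearly independent and satisfy~\eqref{eq:interface}, so
they form a basis of $\cP$.
\end{proof}

\section{Proximity of the operators $S_\eps$ and $S_0$}\label{sec:prox}

\subsection{A uniform estimate}

The next lemma is where the scale invariance of $M$ in~\eqref{eq:M} is used.

\begin{lem}\label{lem:sup}
For all $\eps>0$ and all $y\in\dom S_\eps$,
\[
    \sup_{x\in\bR}|y(x)|\le2\rme^{M}\|y\|_{S_\eps}.
\]
\end{lem}

\begin{proof}
By reflection we may assume that $x\ge0$. The function
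$\varphi(s):=s\rme^{-s}$ satisfies $\varphi(0)=0$ and $\varphi'(0)=1$, and the
norms of $\varphi$ and $\varphi''$ in $L_2(0,\infty)$ are less than $2$. Define
$h\in W_2^1(\bR)$ by $h(t):=\varphi(t-x)$ for $t\ge x$ and $h(t):=0$ for $t<x$.
Integrating by parts in~\eqref{eq:form}, we get
\[
    y(x)=-(S_\eps y,h)-\int_x^\infty y(t)\varphi''(t-x)\,\rmd t
         +\int_x^\infty V_\eps(t)y(t)h(t)\,\rmd t .
\]
As $0\le h(t)\le t$ for $t\ge x$, it follows that
\[
    |y(x)|\le F(x):=2\|y\|_{S_\eps}+\int_x^\infty m(t)|y(t)|\,\rmd t,
\]
where $m(t):=t|V_\eps(t)|$. The integral is finite, since $y\in W_2^1(\bR)$ is
bounded and $\int_0^\infty m\,\rmd t\le M$. We conclude by Gronwall's argument:
$F'=-m|y|\ge-mF$, so $F(x)\exp\bigl(-\int_x^\infty m\,\rmd t\bigr)$ is
non-decreasing on $[0,\infty)$, and hence
$F(x)\le\rme^MF(+\infty)=2\rme^M\|y\|_{S_\eps}$.
\end{proof}

\subsection{Convergence of $S_\eps$}

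We now combine Lemmata~\ref{lem:J} and~\ref{lem:sup}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $y\in\dom S_\eps$ and $z\in\dom S_0$ put
\[
    \Gamma_\eps(y,z):=(S_\eps y,z)-(y,S_0z).
\]
The constants $c$ below do not depend on $y$ or $z$. Define $p\in\cP$ by
$p(x):=z(0\pm)+z'(0\pm)x$ for $\pm x>0$, and write
\[
    z=w+g,\qquad w:=\chi p\in\cN .
\]
Then $g(0\pm)=g'(0\pm)=0$, and so $g\in W_2^2(\bR)$. The graph norm of $S_0$ is
equivalent to the norm of $W_2^2(\bR\setminus\{0\})$, which controls $z(0\pm)$
and $z'(0\pm)$. Therefore
\[
    \|w\|+\|g\|_{W_2^2(\bR)}\le c\|z\|_{S_0}.
\]

Since $S_\eps$ is symmetric and $J_\eps w\in\dom S_\eps$, we have
\[
    \Gamma_\eps(y,w)=(S_\eps y,\,w-J_\eps w)+(y,\,S_\eps J_\eps w-S_0w),
\]
and Lemma~\ref{lem:J} gives
\begin{equation}\label{eq:Gw}
    |\Gamma_\eps(y,w)|\le c\,\alpha_\eps\|y\|_{S_\eps}\|z\|_{S_0}.
\end{equation}

Next, $|g'(x)|\le|x|^{1/2}\|g''\|$ by the Cauchy--Schwarz inequality, and
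$\sup|g'|\le c\|g\|_{W_2^2(\bR)}$ by the Sobolev embedding. Integrating from the
origin, we find that
\[
    |g(x)|\le c\,|x|\min\{1,|x|^{1/2}\}\,\|z\|_{S_0}.
\]
Now $(y,S_0g)=-(y,g'')=(y',g')$, so~\eqref{eq:form} and Lemma~\ref{lem:sup}
yield
\begin{equation}\label{eq:Gg}
    |\Gamma_\eps(y,g)|=\Bigl|\int_\bR V_\eps\,y\,\overline g\,\rmd x\Bigr|
    \le c\,\beta_\eps\|y\|_{S_\eps}\|z\|_{S_0},
\end{equation}
where, after the substitution $x=\eps t$,
\[
    \beta_\eps:=\int_\bR|t|\,|V(t)|\min\{1,|\eps t|^{1/2}\}\,\rmd t .
\]
By dominated convergence, $\beta_\eps\to0$ as $\eps\to0$.

Finally, take $f_1,f_2\in L_2(\bR)$ of norm one, and put
$y:=(S_\eps-\lambda)^{-1}f_1$ and $z:=(S_0-\overline\lambda)^{-1}f_2$. By
self-adjointness, $\|y\|_{S_\eps}$ and $\|z\|_{S_0}$ do not exceed
$1+(1+|\lambda|)/|\myIm\lambda|$, and
\[
    \Gamma_\eps(y,z)=(f_1,z)-(y,f_2)
    =\bigl((S_0-\lambda)^{-1}f_1-(S_\eps-\lambda)^{-1}f_1,\,f_2\bigr).
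\]
Adding~\eqref{eq:Gw} and~\eqref{eq:Gg} and taking the supremum over $f_1$ and
$f_2$, we obtain
\begin{equation}\label{eq:final}
    \bigl\|(S_\eps-\lambda)^{-1}-(S_0-\lambda)^{-1}\bigr\|
    \le c(\lambda)\,(\alpha_\eps+\beta_\eps).
\end{equation}
The right-hand side tends to zero as $\eps\to0$, which proves the theorem.
\end{proof}

\begin{rem}
The same proof gives a rate. If $(1+|t|)^{1+\gamma}V(t)$ is integrable for some
$\gamma\in(0,\frac12]$, then the norm in~\eqref{eq:final} is $O(\eps^\gamma)$.
This includes the bound $O(\eps^{1/2})$ found in~\cite{GH10} for compactly
supported $V$.

Indeed, $\beta_\eps=O(\eps^\gamma)$ because $\min\{1,s^{1/2}\}\le s^\gamma$ for
$s\ge0$. To estimate $\alpha_\eps$, put
$\tau(s):=\int_{|t|>|s|}(1+|t|)|V(t)|\,\rmd t$. Integrating~\eqref{eq:zero} from
$\pm\infty$, we see that the solutions in~\eqref{eq:pv} and~\eqref{eq:pu}
satisfy
\[
    |v'(s)-v'(\pm\infty)|\le c\,\tau(s),\qquad
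    |su'(s)|+|u(s)-u(\pm\infty)|\le c\,\tau(s)
\]
for $\pm s>0$. By Minkowski's integral inequality,
\[
    \|\tau(\cdot/\eps)\|_{L_2(-2,2)}
    \le2\int_\bR(1+|t|)|V(t)|\min\{1,|\eps t|^{1/2}\}\,\rmd t=O(\eps^\gamma).
\]
Thus $r_\eps$ and $xr_\eps'$ are $O(\eps^\gamma)$ in $L_2(-2,2)$ in
case~\eqref{eq:pu}. In case~\eqref{eq:pv} this bound holds for $r_\eps'$, and
hence for $r_\eps$, since $r_\eps(0\pm)=\eps v(0)$. We may therefore take
$\alpha_\eps=O(\eps^\gamma)$.
\end{rem}

\end{document}
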